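\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bull}{\vrule height .9ex width .8ex depth -.1ex}
\newcommand{\ppp}{\hfill $\bull$\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\title{Double forms, the Gauss-Bonnet polynomial and
Hopf's conjecture for pinched manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We use the adjointness of the contraction map and the multiplication by
the metric to locate the zeros of the polynomial whose coefficients are
the Gauss-Bonnet curvatures of a Weyl tensor. We deduce that a compact
manifold of even dimension $n$ satisfies $(-1)^{n/2}\chi>0$ if its
sectional curvatures are negative and their ratios at each point are at
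most $1+10^{-3}n^{-1/6}$. Earlier results required ratios $1+O(1/n)$.\\
Also, we prove that the Gauss-Bonnet integrand of an Einstein metric with
constant $\lambda\neq0$ has the sign of $\lambda^{n/2}$ wherever
$|W|\leq|\lambda|/324$. This is optimal up to the numerical constant.
Finally, we find the best constant in the bound of the Euler
characteristic by the minimal volume, up to a factor $6^n$.
\end{abstract}

\section{Introduction}
Let $(M,g)$ be a compact Riemannian manifold without boundary, of
dimension $n=2m$. We view its curvature tensor $R$ as a double form of
bidegree $(2,2)$ and we denote by $c$ the contraction map. The
Gauss-Bonnet curvatures are the functions $h_{2q}=c^{2q}R^q/(2q)!$. For
the unit sphere $h_n=n!/2^m$, and the Chern-Gauss-Bonnet formula
\cite{Ch1} reads
\begin{equation}\label{CGB}
\chi(M)=\frac{2^{m+1}}{n!\,{\rm Vol}(S^n)}\int_Mh_n .
\end{equation}
Hopf's conjecture predicts that $(-1)^m\chi(M)>0$ when the sectional
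curvature $K$ is negative. For $n=4$ the integrand itself has the right
sign, by a result of Milnor \cite{Ch2}. Geroch \cite{Ge} and Klembeck
\cite{Kl} showed that this fails for $n\geq6$. One is then led to ask how
much pinching is needed.\par\medskip

We say that the metric is {\em $\varepsilon$-pinched} if, at each point,
$K$ does not vanish and $\max|K|\leq(1+\varepsilon)\min|K|$. For all
$\varepsilon>0$ and $n\geq 4$, there are compact $\varepsilon$-pinched
manifolds of negative curvature which carry no hyperbolic metric
\cite{GT}. Bourguignon and Karcher \cite{BK} proved that the curvature
operator is definite if $\varepsilon<3/(n-2)$, and this determines the
sign of $h_n$, see \cite{Ku}. The vanishing theorems for $L^2$ harmonic
forms \cite{DX,JX,BB} give $(-1)^m\chi\geq0$ under a global pinching with
$1+\varepsilon<(1-2/n)^{-2}$. To our knowledge, no result allows an
$\varepsilon$ of larger order than $1/n$.\par\medskip

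The object of this paper is to go beyond that order. Our starting point
is the work of Labbi \cite{La}, who proved that $c$ is the adjoint of the
multiplication by $g$, and deduced that $h_4\geq0$ for Einstein metrics.
We apply this adjointness to all the powers of the Weyl tensor at once.
\par\medskip

In section 2, we place the double forms in an exterior algebra and we
introduce two norms on tensors of order four.\par\medskip

In section 3, we estimate the operators which are quartic in exterior and
interior products. On forms of degree $k$ their norms grow only like $k$.
We use the fact that the leading terms cancel in the anticommutator of an
odd operator with its adjoint. This device goes back to Bell \cite{Be}
and Yang \cite{Ya}, and was applied to quartic operators by Hastings and
O'Donnell \cite{HO} and Christiansen \cite{Chr}. We add the observation
that the remaining terms are of the same kind as the operator to be
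estimated, so that the estimate closes on itself.\par\medskip

In section 4, we prove that the polynomial $\sum_jh_{2j}(W)z^j/j!$ of a
Weyl tensor $W$ has no zero in an explicit disc. The equation used there
is a Schwinger-Dyson equation, as in the theory of fermionic integrals
\cite{FKT}.\par\medskip

In section 5, we deduce the sign of $h_n$ for Einstein tensors, and we
reduce pinched tensors to Einstein ones by a linear change of variables.
This section also contains examples. They show in particular that our
pinching does not make the curvature operator semidefinite, even after
adding a $4$-form.\par\medskip

In the last section we obtain the following results, where $n=2m\geq4$:
\par\medskip
{\sl If $K<0$ and the metric is $\varepsilon$-pinched with
$\varepsilon=10^{-3}n^{-1/6}$, then $(-1)^mh_n>0$ everywhere, and
$(-1)^m\chi(M)>0$.}\par\medskip
{\sl If $cR=\lambda g$ with $\lambda\neq0$ and $|W|\leq|\lambda|/324$,
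then $\lambda^mh_n>0$ everywhere, and $\lambda^m\chi(M)>0$.}\par\medskip
{\sl If $|K|\leq1$, then
$|\chi(M)|\leq2\cdot6^n\,{\rm Vol}(M)/{\rm Vol}(S^n)$.}\par\medskip

\noindent
Thus, for a given small $\varepsilon$, Hopf's conjecture holds up to a
dimension of order $\varepsilon^{-6}$ instead of $\varepsilon^{-1}$. The
constant $10^{-3}$ is not optimized, and the first result improves on the
pinchings quoted above for $n\geq22000$. We do not prove Hopf's
conjecture in general, and we do not know whether $\varepsilon$ can be
taken independent of $n$.

\section{The algebra of double forms}
Let $(V,g)$ be a Euclidean space of dimension $n$, with orthonormal basis
$e_1,\dots,e_n$. The space $D^{p,p}=\Lambda^pV\otimes\Lambda^pV$ carries
the inner product induced from $\Lambda^pV$, with norm $|\cdot|$. Double
forms are multiplied by taking the exterior product in each factor. We
shall use two formulas of \cite{La}:
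\begin{equation}\label{adj}
\langle g\omega_1,\omega_2\rangle=\langle\omega_1,c\omega_2\rangle,
\qquad
*\frac{g^{n-p}\omega}{(n-p)!}=\frac{c^p\omega}{p!}
\quad(\omega\in D^{p,p}),
\end{equation}
the second one only for symmetric $\omega$ satisfying the first Bianchi
identity.

A {\em curvature tensor} is a symmetric $R\in D^{2,2}$ satisfying this
identity. We write $R_{ijkl}=R(e_i\wedge e_j,e_k\wedge e_l)$, so that the
$R_{ijij}$ are sectional curvatures and $g^2/2$ has curvature $1$. A {\em
Weyl tensor} is a curvature tensor $W$ with $cW=0$. For any curvature
tensor we set $h_{2q}(R)=c^{2q}R^q/(2q)!$. If $n=2m$, then
$h_n(R)=*R^m$.

\subsection{Two norms on tensors of order four}
Let $t=(t_{\alpha\beta\gamma\delta})$ be a real tensor on a Euclidean
space. Set $\|t\|_2^2=\sum t_{\alpha\beta\gamma\delta}^2$. Each way of
dividing the four indices into two nonempty groups turns $t$ into a
matrix. We denote by $\|t\|$ the largest of the operator norms of these
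matrices.

We have $\|t\|\leq\|t\|_2$. Both norms are unchanged if we permute the
indices, or apply an orthogonal map to one of them. Hence they do not
increase under alternation. For a curvature tensor, $\|R\|_2=2|R|$.

\begin{lemma}\label{closed}
If $u$ is obtained by contracting two indices of $s$ with two indices of
$t$, then $\|u\|\leq\|s\|\,\|t\|$.
\end{lemma}
\pf We may assume that
$u_{\alpha\beta\gamma\delta}=\sum s_{\alpha\beta\mu\nu}
t_{\mu\nu\gamma\delta}$. By symmetry there are three divisions to
consider. The matrix $\alpha\beta\to\gamma\delta$ is the composition
$\alpha\beta\to\mu\nu\to\gamma\delta$. The two others are the
compositions
$$\alpha\to\beta\mu\nu\to\beta\gamma\delta,\qquad
\alpha\gamma\to\beta\mu\nu\gamma\to\beta\delta .$$
In each case the first arrow is a matrix of $s$ and the second is a
matrix of $t$, possibly tensored with an identity.\ppp

\begin{lemma}\label{sect}
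If the sectional curvature of a curvature tensor $R$ satisfies
$|K|\leq d$, then
$$\|R\|\leq\tfrac43\,d\,n,\qquad\|R\|_2\leq\tfrac43\,d\,n^{3/2}.$$
\end{lemma}
\pf Set $S(x,z;y,w)=\frac12\bigl(R(x,y,z,w)+R(x,w,z,y)\bigr)$. It is
symmetric in $(x,z)$ and in $(y,w)$, and
$|S(x,x;y,y)|\leq d|x|^2|y|^2$. The norm of a symmetric bilinear form is
attained on the diagonal, so $|S|\leq d$ on unit vectors. The Bianchi
identity gives
$$R(x,y,z,w)=\tfrac23\bigl(S(x,z;y,w)-S(x,w;y,z)\bigr).$$
Therefore $|R(x,y,z,w)|\leq\frac43d$ on unit vectors.

For a unit vector $x$ we get
$\sum_{j,k}|R(x,e_j,e_k,\cdot)|^2\leq(\frac43dn)^2$. This bounds the
matrices with one index in a group, and it bounds $\|R\|_2$ after
summation over $x=e_i$. For the other divisions, note that an element of
norm one in $V\otimes V$ can be written $\sum\sigma_iu_i\otimes v_i$ with
unit vectors $u_i,v_i$ and $\sum|\sigma_i|\leq\sqrt n$.\ppp

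\subsection{Double forms as exterior forms}
Let $\Lambda=\bigoplus\Lambda^k$ be the exterior algebra of $V\oplus V$.
Denote by $x_1,\dots,x_n,y_1,\dots,y_n$ the orthonormal basis of
$V\oplus V$, and by $\xi_\alpha$ any one of these vectors. The map
$$e_{i_1}\wedge\dots\wedge e_{i_p}\otimes
e_{j_1}\wedge\dots\wedge e_{j_p}\longmapsto
x_{i_1}y_{j_1}\cdots x_{i_p}y_{j_p}$$
is an isometric embedding of the algebra $\bigoplus D^{p,p}$ into
$\Lambda$. It sends $g$ to $\sum x_iy_i$.

Let $a_\alpha^*$ be the exterior product by $\xi_\alpha$, and let
$a_\alpha$ be its adjoint. With the notation $\{A,B\}=AB+BA$, we have
$\{a_\alpha,a_\beta^*\}=\delta_{\alpha\beta}$ and
$\{a_\alpha,a_\beta\}=0$. Moreover $\sum a_\alpha^*a_\alpha=k$ on
$\Lambda^k$.

By (\ref{adj}), the contraction extends to $\Lambda$ as the adjoint
$c=\sum a_{y_i}a_{x_i}$ of the multiplication by $g$. It commutes with
every $a_\alpha$, and
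\begin{equation}\label{comm}
b_\alpha:=[c,a_\alpha^*]=\sum_\beta J_{\alpha\beta}a_\beta .
\end{equation}
Here $J$ is the orthogonal matrix whose nonzero entries are
$J_{x_iy_i}=1$ and $J_{y_ix_i}=-1$.

\begin{lemma}\label{embed}
The image of a curvature tensor $R$ is
$\frac1{24}\sum w_{\alpha\beta\gamma\delta}\,
\xi_\alpha\xi_\beta\xi_\gamma\xi_\delta$, where $w$ is alternating and
$$\|w\|\leq2\|R\|,\qquad\|w\|_2=\sqrt6\,\|R\|_2 .$$
If $cR=0$, then the contraction of any two indices of $w$ with $J$
vanishes.
\end{lemma}
\pf We have $w(x_i,y_k,x_j,y_l)=R_{ijkl}$, and $w$ vanishes unless two of
its arguments are $x$'s and two are $y$'s. So $w$ consists of six blocks,
each equal to $R$ up to a sign and a permutation of the indices. This
gives $\|w\|_2$.

When the indices are divided two and two, each block row and each block
column has at most two nonzero blocks. When they are divided one and
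three, each block row has three nonzero blocks and each block column has
at most one. Hence $\|w\|\leq2\|R\|$. Finally,
$\sum_jw(x_i,y_k,x_j,y_j)=(cR)_{ik}$, and the other components of this
contraction are zero or follow by skew symmetry.\ppp

\section{The norms of quartic operators}
For a real tensor $t$ of order four on $V\oplus V$, we define
\begin{align*}
Q_0(t)&=\sum t_{\alpha\beta\gamma\delta}\,
a_\alpha^*a_\beta^*a_\gamma^*a_\delta^*,&
Q_1(t)&=\sum t_{\alpha\beta\gamma\delta}\,
a_\alpha^*a_\beta^*a_\gamma^*a_\delta,\\
Q_2(t)&=\sum t_{\alpha\beta\gamma\delta}\,
a_\alpha^*a_\beta^*a_\gamma a_\delta,&
Q_3(t)&=\sum t_{\alpha\beta\gamma\delta}\,
a_\alpha^*a_\beta a_\gamma a_\delta .
\end{align*}
Thus $Q_j(t)$ maps $\Lambda^{k+2j-4}$ into $\Lambda^k$. We denote by
$\|Q_j(t)\|_{(k)}$ the norm of this map. It is unchanged by
complexification.

We need two elementary facts. First, for a matrix $B$, the operator
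$\sum B_{\alpha\beta}a_\alpha^*a_\beta$ has norm at most $k\|B\|_{\rm op}$
on $\Lambda^k$. Second, for $\phi_\alpha\in\Lambda^{k-1}$ we have
\begin{equation}\label{CS}
\Bigl|\sum a_\alpha^*\phi_\alpha\Bigr|^2\leq k\sum|\phi_\alpha|^2 .
\end{equation}
This follows from the Cauchy-Schwarz inequality, since
$\sum|a_\alpha\psi|^2=k|\psi|^2$ on $\Lambda^k$.

\begin{lemma}\label{boot}
Let $T_\alpha=\sum t_{\alpha\beta\gamma\delta}\,a_\beta^*a_\gamma
a_\delta$. For every $k\geq0$ and $\psi\in\Lambda^k$,
$$\|Q_2(t)\|_{(k)}\leq6k\|t\|,\qquad
\sum_\alpha\bigl(|T_\alpha\psi|^2+|T_\alpha^*\psi|^2\bigr)
\leq29k\|t\|^2|\psi|^2 .$$
\end{lemma}
\pf Let $A_k$ be the supremum of $\|Q_2(u)\|_{(k)}$ over all tensors $u$
with $\|u\|\leq1$. It is finite. Take $\|t\|\leq1$. We may assume that
$t$ is skew symmetric in its last two indices.

Write $T_\alpha=\sum_\beta a_\beta^*P_{\alpha\beta}$, where
$P_{\alpha\beta}=\sum t_{\alpha\beta\gamma\delta}a_\gamma a_\delta$
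commutes with every $a_\nu$. Then
\begin{align*}
T_\alpha^*T_\alpha&=\sum_\beta P_{\alpha\beta}^*P_{\alpha\beta}
-\sum_{\beta,\beta'}a_{\beta'}^*P_{\alpha\beta}^*P_{\alpha\beta'}a_\beta,\\
T_\alpha T_\alpha^*&=\sum_{\beta,\beta'}
a_{\beta'}^*P_{\alpha\beta'}P_{\alpha\beta}^*a_\beta .
\end{align*}
The anticommutation relations give
$$[P_{\alpha\beta'},P_{\alpha\beta}^*]
=2\sum_{\gamma,\delta}t_{\alpha\beta'\gamma\delta}t_{\alpha\beta\gamma\delta}
-4\sum_{\gamma,\delta,\delta'}t_{\alpha\beta'\gamma\delta}
t_{\alpha\beta\gamma\delta'}\,a_{\delta'}^*a_\delta .$$
Consequently
$$\sum_\alpha\{T_\alpha,T_\alpha^*\}
=Q_2(u)+2\sum B_{\beta'\beta}\,a_{\beta'}^*a_\beta-4Q_2(u'),$$
where $u$ and $u'$ are contractions of two copies of $t$ over two
indices, and
$B_{\beta'\beta}=\sum t_{\alpha\beta'\gamma\delta}
t_{\alpha\beta\gamma\delta}$. We have $\|B\|_{\rm op}\leq1$, and lemma
\ref{closed} gives $\|u\|\leq 1$ and $\|u'\|\leq1$. So on $\Lambda^k$,
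\begin{equation}\label{anti}
\sum_\alpha\{T_\alpha,T_\alpha^*\}\leq2k+5A_k .
\end{equation}
On the other hand $Q_2(t)=\sum a_\alpha^*T_\alpha$, and (\ref{CS}) shows
that
$$|Q_2(t)\psi|^2\leq k\sum|T_\alpha\psi|^2\leq k(2k+5A_k)|\psi|^2 .$$
Taking the supremum over $t$ and $\psi$, we get $A_k^2\leq k(2k+5A_k)$.
Hence $A_k\leq\frac12(5+\sqrt{33})k\leq5.4k$, and the right side of
(\ref{anti}) is at most $29k$.\ppp

\begin{proposition}\label{quartic}
For every $k\geq2$ we have
$$\|Q_1(t)\|_{(k)}\leq6k\|t\|,\qquad\|Q_2(t)\|_{(k)}\leq6k\|t\|,\qquad
\|Q_3(t)\|_{(k)}\leq8k\|t\|,$$
$$\|Q_0(t)\|_{(k)}^2\leq k\bigl(6\|t\|_2^2+54k\|t\|^2\bigr)
\leq\bigl(8k\|t\|_2\bigr)^2 .$$
\end{proposition}
\pf The bound on $Q_2$ is in lemma \ref{boot}. Next,
$Q_1(t)=\sum a_\alpha^*T_\alpha^*$, where the $T_\alpha$ are built from
$t$ with its indices permuted. So (\ref{CS}) and lemma \ref{boot} give
$$\|Q_1(t)\|_{(k)}^2\leq29k(k-2)\|t\|^2 .$$
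The adjoint of $Q_3(t)$ is an operator $Q_1(t')$ with $\|t'\|=\|t\|$,
from $\Lambda^k$ to $\Lambda^{k+2}$. Hence
$\|Q_3(t)\|_{(k)}^2\leq29(k+2)k\|t\|^2\leq58k^2\|t\|^2$.

For $Q_0$ we may assume that $t$ is alternating. Set
$S_\alpha=\sum t_{\alpha\beta\gamma\delta}a_\beta^*a_\gamma^*a_\delta^*$.
Moving the interior products to the right, we find
\begin{multline*}
\sum_\alpha\{S_\alpha,S_\alpha^*\}=6\|t\|_2^2
-18\sum t_{\alpha\beta\gamma\delta}t_{\alpha\beta\gamma\delta'}\,
a_\delta^*a_{\delta'}\\
+9\sum t_{\alpha\beta\gamma\delta}t_{\alpha\beta\gamma'\delta'}\,
a_\gamma^*a_\delta^*a_{\delta'}a_{\gamma'} .
\end{multline*}
The second term is a nonpositive operator. By lemmas \ref{closed} and
\ref{boot}, the third has norm at most $54k\|t\|^2$ on $\Lambda^{k-4}$.
It remains to apply (\ref{CS}) to $Q_0(t)=\sum a_\alpha^*S_\alpha$ and to
use $\|t\|\leq\|t\|_2$.\ppp

\section{The Gauss-Bonnet polynomial}
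Let $n=2m$ and let $W$ be a Weyl tensor. We call {\em Gauss-Bonnet
polynomial} of $W$ the polynomial
$$P_W(z)=\sum_{j=0}^m\frac{h_{2j}(W)}{j!}\,z^j .$$
Since $P_W(0)=1$, we can write $P_W(z)=\prod_{i=1}^m(1-\rho_iz)$. The
numbers $\rho_i$ are complex, possibly zero, and the nonreal ones occur
in conjugate pairs. We set
$$\Theta(W)=\bigl(\|W\|^2\|W\|_2\bigr)^{1/3}.$$

\begin{theorem}\label{zeros}
For every Weyl tensor $W$ and every $i$, we have
$|\rho_i|\leq18\,\Theta(W)$.
\end{theorem}
\pf Let $W\neq0$ and $z\in\mathbb C$. In the complexification of
$\Lambda$, consider
$$\Phi=e^c\bigl(e^{zW}\bigr)=\Phi_0+\Phi_2+\dots+\Phi_{2n},
\qquad\Phi_k\in\Lambda^k\otimes\mathbb C .$$
Both exponentials are finite sums. The operator $e^c$ is invertible, so
$\Phi\neq0$. The component of degree zero is
$$\Phi_0=\sum_j\frac{z^j}{j!}\,\frac{c^{2j}W^j}{(2j)!}=P_W(z).$$

We first derive an equation for $\Phi$. Let $w$ be the tensor associated
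with $W$ in lemma \ref{embed}. Since $a_\alpha$ is an antiderivation and
$W$ has even degree,
$$a_\alpha e^{zW}=\frac z6\sum w_{\alpha\beta\gamma\delta}\,
a_\beta^*a_\gamma^*a_\delta^*\,e^{zW}.$$
Apply $e^c$. It commutes with $a_\alpha$, and (\ref{comm}) gives
$e^ca_\beta^*e^{-c}=a_\beta^*+b_\beta$. Therefore
$$a_\alpha\Phi=\frac z6\sum w_{\alpha\beta\gamma\delta}\,
(a_\beta^*+b_\beta)(a_\gamma^*+b_\gamma)(a_\delta^*+b_\delta)\,\Phi .$$
Now move the $b$'s to the right. The anticommutators
$\{b_\beta,a_\gamma^*\}=J_{\beta\gamma}$ contribute nothing, because
$cW=0$ (lemma \ref{embed}). Then multiply by $a_\alpha^*$, sum over
$\alpha$ and take the component of degree $k$. We obtain
\begin{equation}\label{SD}
k\,\Phi_k=\frac z6\sum_{j=0}^3\binom3jQ_j(w^{(j)})\,\Phi_{k+2j-4}.
\end{equation}
Here $w^{(j)}$ is $w$ with $J$ applied to its last $j$ indices, so it has
the same norms as $w$. Components of degree outside $[0,2n]$ are zero.

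We insert in (\ref{SD}) the bounds of proposition \ref{quartic} and lemma
\ref{embed}. Since $8\sqrt6/6\leq10/3$, we get for every even $k\geq2$
\begin{multline*}
|\Phi_k|\leq|z|\Bigl(\tfrac{10}3\|W\|_2|\Phi_{k-4}|
+6\|W\|\,|\Phi_{k-2}|\\
+6\|W\|\,|\Phi_k|+\tfrac83\|W\|\,|\Phi_{k+2}|\Bigr).
\end{multline*}
Set $\eta=(\|W\|/\|W\|_2)^{1/3}\leq1$ and $p_k=\eta^{k/2}|\Phi_k|$. We
have
$$\eta^2\|W\|_2=\eta^{-1}\|W\|=\Theta(W),\qquad
\eta\|W\|\leq\|W\|\leq\Theta(W).$$
The last inequality for $|\Phi_k|$ then gives
$$p_k\leq18\,|z|\,\Theta(W)\max_lp_l\qquad(k\geq2).$$

Suppose that $P_W(z)=0$. Then $p_0=0$, so the maximum of the $p_l$, which
is positive, is attained at some $k\geq2$. Hence $18|z|\Theta(W)\geq1$.
This proves the theorem.\ppp

\begin{remark}{\rm
If $W$ is diagonal in the basis $e_i\wedge e_j$, then $P_W$ is the
generating function of the matchings of the complete graph with weights
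$W_{ijij}$. Theorem \ref{zeros} is thus a basis-free relative of the
Heilmann-Lieb bound \cite{HL} on the zeros of matching polynomials.}
\end{remark}

\section{The sign of the Gauss-Bonnet curvatures}
\subsection{Einstein tensors}
An Einstein curvature tensor has the form $R=\kappa g^2/2+W$, where $W$
is a Weyl tensor. Then $cR=\lambda g$ with $\lambda=(n-1)\kappa$. We
expand $h_n$ about the part of constant curvature. A similar expansion is
used in \cite{GLL}, where a hypothesis on the curvature operator makes
the higher terms nonnegative. Here they need not have a sign.

\begin{theorem}\label{einstein}
Let $n=2m\geq4$ and let $R=\kappa g^2/2+W$, where $W$ is a Weyl tensor
and $\kappa\neq0$. If $\Theta(W)\leq n|\kappa|/162$, then
$$\frac{h_n(R)}{\kappa^m}\geq\frac{n!}{9\cdot2^n}.$$
In particular, this holds if $|W|\leq|\lambda|/324$.
\end{theorem}
\pf By homogeneity we may take $\kappa=1$. Formula (\ref{adj}) gives
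$*(g^{n-2j}W^j)=(n-2j)!\,h_{2j}(W)$. Therefore
$$h_n(R)=\sum_{j=0}^m\binom mj\frac{(n-2j)!}{2^{m-j}}\,h_{2j}(W)
=m!\sum_{j=0}^m(n-2j-1)!!\,\frac{h_{2j}(W)}{j!},$$
with $(-1)!!=1$. Let $\tau$ be a standard real Gaussian variable, so that
$\mathbb E\,\tau^{2l}=(2l-1)!!$. The last formula becomes
\begin{equation}\label{gauss}
h_n(R)=m!\;\mathbb E\prod_{i=1}^m(\tau^2-\rho_i).
\end{equation}

By theorem \ref{zeros}, $|\rho_i|\leq\rho:=n/9$. If $\tau^2\geq\rho$, the
product in (\ref{gauss}) is at least $(\tau^2-\rho)^m$, because the real
factors are nonnegative and the others come in conjugate pairs. If
$\tau^2<\rho$, its absolute value is at most $(2\rho)^m$. Hence
$$h_n(R)\geq m!\,\bigl(\mathbb E\,(\tau^2-\rho)_+^m-(2\rho)^m\bigr).$$
The concavity of the logarithm gives
$$(n/e)^m\leq(n-1)!!\leq(n/2)^m .$$
Since $\tau^2\leq(\tau^2-\rho)_++\rho$, Minkowski's inequality shows that
$$\bigl(\mathbb E\,(\tau^2-\rho)_+^m\bigr)^{1/m}
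\geq\frac ne-\frac n9\geq\frac n4 .$$
As $2\rho=\frac89\cdot\frac n4$, we conclude that
$$h_n(R)\geq\frac{m!}9\Bigl(\frac n4\Bigr)^m
\geq\frac{m!\,(n-1)!!}{9\cdot2^m}=\frac{n!}{9\cdot2^n}.$$
The last assertion follows from $\Theta(W)\leq\|W\|_2=2|W|$.\ppp

\subsection{Pinched tensors}
For $A\in GL(V)$, set $R_A(x,y,z,w)=R(Ax,Ay,Az,Aw)$. This is a curvature
tensor, and $h_n(R_A)=(\det A)^2h_n(R)$. The normalization below is
analogous to the operator scaling of positive maps \cite{Gu}.

\begin{lemma}\label{scale}
Let $n\geq4$ and $0\leq\varepsilon\leq10^{-3}$, and let $R$ be a
curvature tensor with $1\leq K\leq1+\varepsilon$. There exists
$A\in SL(V)$ such that $R_A=\kappa g^2/2+W$, where $\kappa\geq1$ and $W$
is a Weyl tensor whose sectional curvature satisfies
$|K_W|\leq4.1\,\varepsilon\kappa$.
\end{lemma}
\pf Let $A\in SL(V)$. Choose an orthonormal basis $e_i$ of eigenvectors
of $A^TA$, with eigenvalues $s_1\geq\dots\geq s_n>0$. The vectors $Ae_i$
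are orthogonal. If $K_{ij}$ is the sectional curvature of $R$ on the
plane of $Ae_i$ and $Ae_j$, then
$$c^2R_A=\sum_{i\neq j}s_is_jK_{ij}.$$
A bound on this sum gives $s_2\leq C/s_1$, and then
$1=\prod s_i\leq s_1(C/s_1)^{n-1}$ bounds $s_1$. So $c^2R_A$ attains its
minimum on $SL(V)$.

Let $A$ be a minimum point. For $h$ symmetric and trace free, the
derivative of $c^2R_{A\exp(th)}$ at $t=0$ is $4\langle cR_A,h\rangle$.
Hence $cR_A=\lambda g$ for some $\lambda$, that is
$R_A=\kappa g^2/2+W$. The inequality of the arithmetic and geometric
means gives $n(n-1)\kappa=c^2R_A\geq n(n-1)$.

For each $i$ we have $\lambda=s_i\sum_{j\neq i}s_jK_{ij}$. Set
$\sigma=s_2+\dots+s_{n-1}\geq2s_n$. Comparing $i=1$ with $i=n$, we get
$$s_1(\sigma+s_n)\leq\lambda\leq(1+\varepsilon)s_n(\sigma+s_1).$$
Thus $s_1(\sigma-\varepsilon s_n)\leq(1+\varepsilon)s_n\sigma$, and
$s_1/s_n\leq(1+\varepsilon)/(1-\varepsilon/2)$.

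The sectional curvatures of $R_A$ lie in the interval
$[s_n^2,(1+\varepsilon)s_1^2]$, and so does their mean $\kappa$. The
ratio of the endpoints is at most
$(1+\varepsilon)^3(1-\varepsilon/2)^{-2}\leq1+4.1\varepsilon$. Since
$K_W=K_{R_A}-\kappa$, the lemma follows.\ppp

\begin{theorem}\label{pinched}
Let $R$ be a curvature tensor in any dimension $n$, and let
$2\leq2q\leq n$. If
$$1\leq K\leq1+10^{-3}(2q)^{-1/6},$$
then the sectional curvature of $R^q$ is at least $(2q)!/(9\cdot4^q)$. In
particular $h_{2q}(R)>0$, and all the $(p,q)$-curvatures of \cite{La} are
positive.
\end{theorem}
\pf The case $q=1$ is clear. The sectional curvature of $R^q$ on a
$2q$-plane is the Gauss-Bonnet integrand of the restriction of $R$ to
that plane. The restriction satisfies the same pinching, so we may assume
that $n=2q\geq4$.

Apply lemma \ref{scale} with $\varepsilon=10^{-3}n^{-1/6}$. By lemma
\ref{sect},
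$$\Theta(W)\leq\tfrac43\cdot4.1\,\varepsilon\kappa\,n^{7/6}
\leq0.0055\,n\kappa\leq\frac{n\kappa}{162}.$$
Theorem \ref{einstein} then gives
$h_n(R)=h_n(R_A)\geq n!/(9\cdot2^n)$. Finally, $h_{2q}$ and the
$(p,q)$-curvatures are sums of sectional curvatures of $R^q$.\ppp

\subsection{Examples}
1) Let $n\geq6$ be even. Give $S^3\times S^{n-3}$ the product metric with
$cR=\lambda g$. Its Gauss-Bonnet integrand is zero. The curvature
operator has the eigenvalue $\lambda/2$ three times and the eigenvalue
$\lambda/(n-4)$ with multiplicity $\binom{n-3}2$, the other eigenvalues
being zero. Hence
$$|W|^2=\lambda^2\Bigl(\frac34+\frac1{2(n-4)}-\frac1{2(n-1)}\Bigr)
<\lambda^2 .$$
So in theorem \ref{einstein} the bound $|\lambda|/324$ cannot be replaced
by $|\lambda|$, in any even dimension $n\geq6$. The opposite tensor gives
the same conclusion for $\lambda<0$.\par\bigskip

\noindent
2) Let $J_0$ be an orthogonal complex structure on $V$, and consider the
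curvature tensor with
$K(x,y)=1-\varepsilon\langle J_0x,y\rangle^2$ on orthonormal pairs. Its
curvature operator has the eigenvalue $1-\varepsilon(n+1)/3$ on the
K\"ahler form. Thus the order $1/n$ cannot be improved as long as one
asks for a definite curvature operator.\par\bigskip

\noindent
3) A weaker sufficient condition for $h_n\geq0$ is that the curvature
operator become nonnegative after adding a $4$-form, see \cite{Ku,BM}.
Let us show that it can fail under the hypothesis of theorem
\ref{pinched}.

The space of Weyl tensors has dimension $n(n+1)(n+2)(n-3)/12$. Let $W$ be
a standard Gaussian vector in this space. For unit $2$-vectors $\zeta$
and $\zeta'$, the variable $W(\zeta,\zeta')$ has variance at most $1$.
Apply the Gaussian tail bound on a $1/10$-net of the unit sphere of
$\Lambda^2V$, and on a $1/10$-net of that of $V$. We find an absolute
constant $C$ such that, for large $n$ and with positive probability,
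$$W\leq Cn\,\frac{g^2}2\ \text{ as operators},\qquad
|K_W|\leq C\sqrt n,\qquad|W|^2\geq\frac{n^4}{24}.$$
For $0<\varepsilon\leq1$, the tensor
$R=g^2/2+\varepsilon W/(3C\sqrt n)$ is $\varepsilon$-pinched. The tensor
$X=Cn\,g^2/2-W$ is a nonnegative operator, and it is orthogonal to the
$4$-forms by the Bianchi identity. But
$$\langle R,X\rangle\leq\frac{Cn^3}2-\frac{\varepsilon n^{7/2}}{72C},$$
which is negative if $\varepsilon\sqrt n>36C^2$. For
$\varepsilon=10^{-3}n^{-1/6}$ and large $n$, no $4$-form can therefore
make $R$ nonnegative.

\section{The Euler characteristic}
In this section $(M,g)$ is a compact Riemannian manifold without
boundary, of dimension $n=2m\geq4$.

\begin{theorem}
\begin{enumerate}
\item Suppose that there is a positive function $k$ on $M$ such that
$$-\bigl(1+10^{-3}n^{-1/6}\bigr)k\leq K\leq-k .$$
Then $(-1)^mh_n>0$ at every point and $(-1)^m\chi(M)>0$. More precisely,
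$$(-1)^m\chi(M)\geq\frac{2^{1-m}}{9\,{\rm Vol}(S^n)}\int_M(\min|K|)^m ,$$
where the minimum is taken at each point.
\item Suppose that $cR=\lambda g$ with $\lambda\neq0$, and that
$|W|\leq|\lambda|/324$. Then $\lambda^mh_n>0$ at every point and
$\lambda^m\chi(M)>0$.
\end{enumerate}
\end{theorem}
\pf For the first part, apply theorem \ref{pinched} with $q=m$ to the
tensor $-R/\min|K|$ at each point, and use (\ref{CGB}). The second part
follows in the same way from theorem \ref{einstein}.\ppp

Gromov \cite{Gr} observed that (\ref{CGB}) bounds $|\chi(M)|$ by a
dimensional constant times the minimal volume. This is the infimum of the
volumes of the metrics on $M$ with $|K|\leq1$. The unit sphere shows that
the constant is at least $2/{\rm Vol}(S^n)$. The estimates of section 3
give a bound in the other direction.

\begin{theorem}
If $|K|\leq1$, then
$$|\chi(M)|\leq2\cdot6^n\,\frac{{\rm Vol}(M)}{{\rm Vol}(S^n)} .$$
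In particular, the minimal volume of $S^n$ lies between
$6^{-n}{\rm Vol}(S^n)$ and ${\rm Vol}(S^n)$.
\end{theorem}
\pf The multiplication by $R$ in $\Lambda$ is the operator $Q_0(w)/24$.
By lemmas \ref{sect} and \ref{embed}, we have $\|w\|\leq\frac83n$ and
$\|w\|_2^2\leq\frac{32}3n^3$. For $k\leq2n$, proposition \ref{quartic}
gives
$$\|Q_0(w)\|_{(k)}^2\leq2n\,(64n^3+768n^3)\leq(48n^2)^2 .$$
So the multiplication by $R$ has norm at most $2n^2$, and
$|h_n|=|R^m|\leq(2n^2)^m$. Since $n!\geq(n/e)^n$, this is at most
$(2e)^n\,n!/2^m$. We conclude by (\ref{CGB}).\ppp

\begin{remark}{\rm
The factor $n^{-1/6}$ has a single origin. In equation (\ref{SD}), the
terms with $j=1,2,3$ are controlled by $\|W\|$, and for them a pinching
independent of $n$ would suffice. The term with $j=0$ is the
multiplication by $W$. It involves $\|W\|_2$, which can be larger by a
factor of order $\sqrt n$, and the weights $\eta^{k/2}$ reduce this loss
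to its cube root.}
\end{remark}

\end{document}
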